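\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\dm}{{}^{\diamond}}

\title{T-duality as a permutation of double space coordinates\\ for an arbitrarily curved background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sazdovi\'c \cite{Saz} showed that, for a constant metric and an infinitesimal constant flux, T-duality along any set of directions is a permutation of double space coordinates. Here we prove this exactly for a Riemannian metric and a Kalb-Ramond field with arbitrary coordinate dependence, on a torus or in a coordinate patch. No isometry and no small parameter is needed. With light-like integration paths the generalized Buscher procedure can be solved exactly: the dual fields obey the uncorrected Buscher rules, and their argument solves an ordinary differential equation. All $2^D$ dual actions equal one $O(D,D)$ invariant action off shell, successive dualizations compose as permutations, and the lattice path integrals agree. We also find all Riemannian backgrounds for which the duality relations have the local form used in Ref.~\cite{Saz}. They are two-step nilpotent groups with a compatible flux, and their double spaces are $O(D,D)$ transforms of the one with constant metric and finite constant flux.
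\end{abstract}

\section{Introduction}

T-duality relates string theories whose backgrounds look different. In Buscher's construction \cite{B,GPR} one gauges a translation and integrates out the gauge fields. This requires a background which is independent of the translated coordinate.

Davidovi\'c and Sazdovi\'c \cite{DS1} removed this requirement by replacing the argument of the background fields with a line integral $V$ of the gauge fields. The procedure can be applied to any subset $A\subset\{1,\dots,D\}$ of the coordinates \cite{DNS}. It produces $2^D$ actions ${}_AS$, arranged in chains such as
\[
S[x^1,\dots,x^D]\rightleftharpoons{}_{\{1\}}S[y_1,x^2,\dots,x^D]\rightleftharpoons\dots\rightleftharpoons{}_{\{1,\dots,D\}}S[y_1,\dots,y_D].\tag{1.1}
\]
The equations for the gauge fields are non-linear and non-local, and they have been solved by iteration. Refs.~\cite{DS1,DNS} treat the weakly curved background, with constant metric and infinitesimal constant flux. The highest order known to us is the second, reached in Ref.~\cite{DS2} for the total dual of one family of backgrounds. Later applications, to a linear metric \cite{DO} and to a linear Ramond-Ramond field in double space \cite{DNO}, are of first order.

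In double space $Z^M=(x^\mu,y_\mu)$ the duality acts linearly \cite{Duff,Hull}. Duality symmetric actions of Hamiltonian type exist for curved backgrounds \cite{Ts,BMR}. They keep all $2D$ coordinates as variables, and a coordinate on which the background depends cannot be removed by Gaussian integration. Exact dualities beyond Buscher's are known for backgrounds with a group structure \cite{KS,HR,DP}. The non-isometric gauging of Ref.~\cite{CDJ} turned out to be non-abelian duality in other variables \cite{BBKW}.

Sazdovi\'c interpreted each step of (1.1) as an exchange $x^a\leftrightarrow y_a$, first for constant fields \cite{Saz0} and then for the weakly curved background \cite{Saz}. In the second case he obtained the dual fields, the duality group and the path integral determinant to first order in the flux.

In the present article we obtain these results without any expansion and for arbitrary coordinate dependence. The works above leave the path of the line integral unspecified. We take it light-like. The gauge fixed action is then linear in one component of the gauge field, and the other component is fixed by an ordinary differential equation. One chirality of the double space relation holds off shell, and the $2^D$ theories are $2^D$ parametrizations of its solutions (Secs.~3 and 4). The path integral is treated in Sec.~5.

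The other chirality contains a non-local term. In Sec.~6 we determine exactly when a redefinition of the Kalb-Ramond field, as in Ref.~\cite{Saz}, gives a local relation instead. Examples are collected in Sec.~7.

Two ingredients have precedents. Tyurin and von Unge \cite{TU} derived Poisson-Lie duality from an action on the Drinfeld double with one chiral constraint, whose coefficients may depend only on spectator fields. Our double action has the same structure, with an abelian double and coefficients depending on the dualized coordinates. The triangular Jacobian of Sec.~5 is a standard device for Langevin equations \cite{ZJ}.

\section{Closed string in a curved background}

\subsection{Action and boundary conditions}

We use the conformal gauge on the cylinder $0\le\tau\le T$, $\sigma\simeq\sigma+2\pi$, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $d^2\xi=d\tau\,d\sigma$. The background enters through $E=G+2B$, which is $2\Pi_+$ of Ref.~\cite{Saz}. Its flux is $H_{\mu\nu\rho}=\partial_\mu B_{\nu\rho}+\partial_\nu B_{\rho\mu}+\partial_\rho B_{\mu\nu}$. We assume that $E$ is smooth on $\mathbb R^D$ and that, for some positive constants,
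\[
G(x)\ge\lambda_1,\qquad \|E(x)\|\le\lambda_2(1+|x|).\tag{2.1}
\]
This covers every Riemannian metric and closed flux on a torus, where $B$ can be taken as a periodic term plus a linear one. It also covers any Riemannian background in a small coordinate ball, after a cut-off outside the ball.

The dual actions will be non-local, so we must keep the boundary terms. Fix smooth functions $\bar x^\mu(\sigma)$ and $\bar y_\mu(\sigma)$ with periodic derivatives. We require the winding $\omega=\bar x(2\pi)-\bar x(0)$ to be a period of $E$. On a torus this is a choice of gauge, because the linear part of $B$ can be made independent of any one direction. We call smooth fields $x^\mu$ and $y_\mu$ \emph{admissible} if $x-\bar x$ and $y-\bar y$ are periodic and
\[
x(0,\sigma)=\bar x(\sigma),\qquad y(T,\sigma)=\bar y(\sigma).\tag{2.2}
\]
To each component we attach a boundary term (no sum over $\mu$)
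\[
\ell[x^\mu]=-\kappa\oint_{\tau=T}\!d\sigma\,\bar y_\mu'\,(x^\mu-\bar x^\mu),\qquad
\ell[y_\mu]=\kappa\oint_{\tau=0}\!d\sigma\,\bar x'^\mu\,(y_\mu-\bar y_\mu).\tag{2.3}
\]
For a set of components, $\ell$ denotes the sum of these terms.

For a conjugate pair $(z,w)=(x^\mu,y_\mu)$ or $(y_\mu,x^\mu)$ we have
\[
\frac\kappa2\int d^2\xi\,(\partial_+z\,\partial_-w-\partial_-z\,\partial_+w)=\ell[z]-\ell[w].\tag{2.4}
\]
Both sides are antisymmetric, so it is enough to take $z=\bar x+p$ and $w=\bar y+q$. The left side is then $\kappa\int(\bar x'\dot q-\dot p\,\bar y'+p'\dot q-\dot p\,q')$. The first two terms give the right side. The last two give $\kappa[\oint p'q]_0^T$, which vanishes by (2.2).

The initial action is
\[
S[x]=\frac\kappa2\int d^2\xi\;\partial_+x\,E(x)\,\partial_-x+\ell[x].\tag{2.5}
\]
It is stationary when
\[
\partial_+(E\partial_-x)_\mu+\partial_-(E^T\partial_+x)_\mu-\partial_+x\,\partial_\mu E\,\partial_-x=0,\tag{2.6}
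\]
\[
E\partial_-x+E^T\partial_+x=2\bar y'\qquad\text{at }\tau=T.\tag{2.7}
\]
So $\bar x$ is the initial position of the string and $\kappa\bar y'$ is its final momentum density.

\subsection{Generalized metric and its transformations}

We recall the standard $O(D,D)$ algebra \cite{GPR} and add one estimate. Let
\[
\Omega=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\cH[E]=\begin{pmatrix}G-4BG^{-1}B&-2BG^{-1}\\2G^{-1}B&G^{-1}\end{pmatrix},\tag{2.8}
\]
and write $\cH(x)=\cH[E(x)]$. The eigenspaces of $\Omega\cH$ are $\Omega$-orthogonal and consist of the vectors
\[
(u,E^Tu)\quad\text{for eigenvalue }+1,\qquad (u,-Eu)\quad\text{for eigenvalue }-1.\tag{2.9}
\]
For a constant matrix $g$ with $g^T\Omega g=\Omega$ and $D\times D$ blocks $g_{11},\dots,g_{22}$, put $N_g=g_{11}-g_{12}E$ and define ${}_gE$ by
\[
g\,(u,-Eu)=(N_gu,\,-{}_gE\,N_gu).\tag{2.10}
\]
This definition requires $N_g$ to be invertible. Denote the left side by $(\zeta,\eta)$. Invariance of $\Omega$ gives $\zeta^T\eta=-uGu$, so that $\lambda_1|u|^2\le|\zeta|\,\|g\|\,(1+\|E\|)\,|u|$. Hence $N_g$ is invertible and
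\[
\|N_g^{-1}(x)\|\le\text{const}\cdot(1+|x|).\tag{2.11}
\]
The same identity determines the symmetric part ${}_gG$ of ${}_gE$. Since $\Omega\cH$ is fixed by its negative eigenspace, we obtain
\[
{}_gG=N_g^{-T}G\,N_g^{-1},\qquad \cH[{}_gE]=g^{-T}\,\cH[E]\,g^{-1}.\tag{2.12}
\]

Let the indices $a,b$ run over $A$ and $i,j$ over its complement, and let $P_A$ project on the $A$ directions. The exchange $x^a\leftrightarrow y_a$ is
\[
\cT^A=\begin{pmatrix}1-P_A&P_A\\P_A&1-P_A\end{pmatrix},\qquad \cT^{A'}\cT^A=\cT^{A\triangle A'},\tag{2.13}
\]
where $\triangle$ is the symmetric difference. For $g=\cT^A$ we write $N_A$ and ${}_AE$. Then (2.10) reads
\[
N_Au=\big(-(Eu)_a,\;u^i\big),\qquad {}_AE\,N_Au=\big(-u^a,\;(Eu)_i\big).\tag{2.14}
\]
With $\hat E=(E_{ab})$ it follows that $|\det N_A|=\det\hat E$ and
\[
{}_AE=\begin{pmatrix}(\hat E^{-1})^{ab}&(\hat E^{-1})^{ab}E_{bj}\\-E_{ia}(\hat E^{-1})^{ab}&E_{ij}-E_{ia}(\hat E^{-1})^{ab}E_{bj}\end{pmatrix}.\tag{2.15}
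\]
These are the Buscher rules, so far only as pointwise algebra.

\section{T-duality in the curved background}

\subsection{Gauge fixed action with light-like paths}

Let $z=(y_a,x^i)$ be admissible. We introduce periodic gauge fields $v_\pm^a$, with no boundary conditions, and abbreviate $v^i_\pm=\partial_\pm x^i$. The action of Refs.~\cite{DNS,DS2}, completed by its boundary term, is
\[
S_{fix}=\frac\kappa2\int d^2\xi\,\Big[v_+E(V)\,v_-+v_+^a\partial_-y_a-v_-^a\partial_+y_a\Big]+\ell[z].\tag{3.1}
\]
We define the argument by integrating along the lines $\sigma+\tau=\text{const}$,
\[
V^\mu(\tau,\sigma)=\bar x^\mu(\sigma+\tau)+\int_0^\tau ds\;v_-^\mu(s,\sigma+\tau-s).\tag{3.2}
\]
Thus $\partial_-V=v_-$, $V|_{\tau=0}=\bar x$ and $V^i=x^i$. This family of lines is preserved by conformal transformations of the world-sheet.

Let us check that (3.1) reproduces the initial theory. Variation of $y_a$ gives
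\[
\partial_+v_-^a=\partial_-v_+^a,\qquad (v_+^a-v_-^a)\big|_{\tau=0}=2\bar x'^a.\tag{3.3}
\]
By the first equation, $v_+^a-\partial_+V^a$ is constant along each line. By the second, it vanishes at $\tau=0$. So $v_\pm=\partial_\pm V$, and (2.4) turns $S_{fix}$ into $S[V]$. In particular, on shell $V$ is the path independent line integral of Refs.~\cite{DS1,DNS}. The second equation also shows that $\kappa\bar x'^a$ is the initial momentum density of $y_a$.

\subsection{Exact solution for the gauge fields}

We will show that \emph{for every admissible $z$ the action (3.1) has exactly one stationary point with respect to $v^a_\pm$}.

The argument (3.2) does not contain $v_+$. So $S_{fix}$ is linear in $v_+^a$, whose variation gives
\[
\big(E(V)v_-\big)_a+\partial_-y_a=0.\tag{3.4}
\]
Varying $v_-^a$ and exchanging the order of the two integrations along each line, we get
\[
\big(E^T(V)v_+\big)_a-\partial_+y_a+\int_\tau^Tds\,\big[v_+\,\partial_aE(V)\,v_-\big](s,\sigma+\tau-s)=0.\tag{3.5}
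\]
According to (2.14), equation (3.4) together with $v_-^i=\partial_-x^i$ is
\[
\partial_-V=N_A^{-1}(V)\,\partial_-z,\qquad V|_{\tau=0}=\bar x.\tag{3.6}
\]
On each line this is an ordinary differential equation. By (2.11) and Gr\"onwall's inequality it has a unique solution on $[0,T]$, which depends smoothly on the line and on parameters in $z$. The function $V(\tau,\sigma+2\pi)-\omega$ solves the same problem, so $V$ is admissible. We denote it by $V[z]$.

With $V$ known and $\hat E$ invertible, (3.5) is a linear Volterra equation of the second kind for $v_+^a$. It has a unique solution, which completes the proof.

\subsection{The T-dual background fields}

The value of the action does not depend on $v_+^a$, because $v_+^a$ multiplies (3.4). The remaining terms in the bracket of (3.1) are $\partial_+x^i(Ev_-)_i-\partial_+y_a\,v_-^a$. By (2.14) they equal $\partial_+z\;{}_AE\,N_Av_-$. Consequently, \emph{the exact T-dual action is}
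\[
{}_AS[z]=\frac\kappa2\int d^2\xi\;\partial_+z\;{}_AE\big(V[z]\big)\,\partial_-z+\ell[z],\tag{3.7}
\]
\emph{with the background fields (2.15) and the argument (3.6).}

If $E$ does not depend on $x^a$, this is Buscher's local action. In the weakly curved background $V$ is needed only to zeroth order. Then (2.15) gives the dual fields of Refs.~\cite{Saz,DNS}, where $\hat E^{-1}$ is called $\kappa\hat\theta_-$, and (3.6) is their equation for $\partial_-V^a$. Beyond first order, the general expression (3.11) of Ref.~\cite{DS2} contains an extra term. It is the product of the responses of the action to $v_+$ and to $v_-$ through the argument $V$. For our paths the first factor vanishes identically.

\section{The complete T-duality chain in the curved background}

\subsection{T-duality as a permutation of coordinates}

Let $\mathcal M$ be the set of admissible double fields $Z=(x,y)$ which satisfy
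\[
\partial_-Z=-\Omega\,\cH(x)\,\partial_-Z,\qquad\text{that is,}\qquad\partial_-y=-E(x)\,\partial_-x.\tag{4.1}
\]
This does not restrict $x$, so it is an off-shell relation. On $\mathcal M$ we define
\[
\mathcal S[Z]=-\frac\kappa4\int d^2\xi\;\partial_+Z\,\Omega\,\partial_-Z-\frac\kappa2\Big[\oint d\sigma\,\bar Z'\,\Omega\,(Z-\bar Z)\Big]_0^T,\tag{4.2}
\]
where $\bar Z=(\bar x,\bar y)$. This expression is $O(D,D)$ invariant, and by (2.2) its boundary term equals $\frac12\ell[Z]$.

Let us split the permuted coordinates as $\cT^AZ=(z,w)$, so that $z=(y_a,x^i)$ and $w=(x^a,y_i)$. We will show that \emph{for every $A$ the map $Z\mapsto z$ is a bijection from $\mathcal M$ onto the admissible fields $z$, and that under this bijection}
\[
V[z]=x,\qquad {}_AS[z]=\mathcal S[Z].\tag{4.3}
\]

Suppose that $z$ is given. The $a$ components of (4.1) say that $x$ solves (3.6), so $x=V[z]$. The $i$ components, with $y_i|_{\tau=T}=\bar y_i$, then determine an admissible $y_i$ by integration along the lines. This proves the bijection.

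By (2.10) and (2.12), the permuted coordinates satisfy (4.1) with the generalized metric $\cT^A\cH\cT^A=\cH[{}_AE]$. This means that
\[
\partial_-w=-{}_AE(x)\,\partial_-z.\tag{4.4}
\]
Inserting it into (3.7) and using (2.4), we find
\begin{align*}
{}_AS[z]&=-\frac\kappa2\int d^2\xi\,\partial_+z\,\partial_-w+\ell[z]\\
&=-\frac\kappa4\int d^2\xi\,(\partial_+z\,\partial_-w+\partial_-z\,\partial_+w)+\frac12\big(\ell[z]+\ell[w]\big)=\mathcal S[Z].
\end{align*}

Consequently, the $2^D$ actions produced by the Buscher procedure are one function on $\mathcal M$. A permutation only selects which $D$ coordinates are independent. The bijections and their inverses take smooth families of fields to smooth families, so they also identify the classical solutions.

In Ref.~\cite{Saz} different rows of the generalized metric have different arguments, and these are transformed by a second set of matrices. Here every entry has the same argument $x=V[z]$, and $\cT^A$ alone is sufficient.

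\subsection{Equations of motion}

For $Z\in\mathcal M$ put $\beta=\partial_+y-E^T\partial_+x$. With the help of (4.1), the equations (2.6) and (2.7) become
\[
\partial_-\beta_\mu=-\partial_+x\,\partial_\mu E\,\partial_-x,\qquad\beta|_{\tau=T}=0.\tag{4.5}
\]
To write them covariantly, take $W=(u,E^Tu)$ and $W'=(u',-Eu')$. We differentiate $\cH W'=-\Omega W'$ at fixed $u'$, contract with $W$, and use $\cH W=\Omega W$. The result is $W\partial_\mu\cH\,W'=2\,u\,\partial_\mu E\,u'$.

It follows that $Z$ is stationary if and only if there is a field $W$ with
\[
W=\Omega\cH W,\qquad
\partial_-(\partial_+Z-W)^M=-\tfrac12\,\Omega^{MN}\,W\,\partial_N\cH\,\partial_-Z,\qquad
W|_{T}=\partial_+Z|_{T}.\tag{4.6}
\]
Indeed, the first equation says that $W=(u,E^Tu)$. Since $\cH$ does not depend on $y$, the upper components of the other two give $u=\partial_+x$. Their lower components are then (4.5).

The system (4.1), (4.6) has the same form in every node of the chain. For constant fields $W=\partial_+Z$, and we recover both chiralities of the relation of Refs.~\cite{Duff,Saz0}.

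\subsection{T-duality group}

The dual actions are non-local, so the composition law needs a proof. We will show that \emph{the Buscher procedure along $A'$, applied to ${}_AS$, gives exactly ${}_{A\triangle A'}S$}.

Let $m\in A'$ and $k\notin A'$. In (3.6) and (3.7) we replace $\partial_\pm z^m$ by gauge fields $u^m_\pm$, and we abbreviate $u_\pm^k=\partial_\pm z^k$. The multipliers are admissible fields $w_m$ conjugate to $z^m$. With $\check z=(w_m,z^k)$, the gauge fixed action is
\[
\frac\kappa2\int d^2\xi\,\Big[u_+\,{}_AE(V)\,u_-+u_+^m\partial_-w_m-u_-^m\partial_+w_m\Big]+\ell[\check z],\tag{4.7}
\]
where $\partial_-V=N_A^{-1}(V)u_-$ and $V|_{\tau=0}=\bar x$.

Variation of $w_m$ makes $u^m$ flat. It also gives $u^m_+-u^m_-=2\bar z'^m$ on the circle where $z^m$ takes its prescribed value $\bar z^m$. As in Sec.~3.1, we conclude that $u_\pm=\partial_\pm z$ with $z$ admissible, and (2.4) returns ${}_AS[z]$.

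The action is again linear in $u_+^m$. Its variation gives $N'u_-=\partial_-\check z$, where $N'$ is the matrix $N_{A'}$ built from ${}_AE$. Applying (2.10) twice and using (2.13), we have
\[
N'N_A=N_{A\triangle A'},\qquad {}_{A'}({}_AE)={}_{A\triangle A'}E.\tag{4.8}
\]
So $V$ satisfies (3.6) for the set $A\triangle A'$. The equation for $u_-^m$ is again a linear Volterra equation for $u_+^m$, because $V$ depends only on earlier values of $u_-$ on the same line. The computation of Sec.~3.3 then turns (4.7) into ${}_{A\triangle A'}S[\check z]$. Consequently, the dualizations form the group $\mathbb Z_2^D$ for every background (2.1).

The double space description extends to any $g\in O(D,D)$. Put $gZ=(z,w)$. By (2.10), equations (3.6) and (4.4) hold with $N_g$ and ${}_gE$. By (2.11), each periodic function $\partial_-z$ determines a unique $x$, and hence a unique $Z\in\mathcal M$. The Lagrangian of (4.2) equals $\frac\kappa2\partial_+z\,{}_gE(V)\,\partial_-z$ plus the total derivative $\frac\kappa4(\partial_+z\,\partial_-w-\partial_-z\,\partial_+w)$. The only new feature is that the boundary conditions may mix $z$ and $w$.

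\section{Path integral and dilaton}

\subsection{Integration over the gauge fields}

Ref.~\cite{Saz} evaluated the non-Gaussian integral over $v_\pm$ to first order in the flux. We now evaluate it exactly on a lattice with equal spacings in $\tau$ and $\sigma$. The index $n=0,\dots,L$ labels time, and $m=1,\dots,M$ labels the light-like lines. We replace $\partial_\sigma$ and $\partial_\pm$ by
\[
\nabla f_{n,m}=\tfrac12(f_{n,m+1}-f_{n,m-1}),\quad
\Delta_-f_n=f_{n+1}-f_n,\quad
\Delta_+f_n=\Delta_-f_n+\nabla f_n+\nabla f_{n+1}.\tag{5.1}
\]
The boundary values are $x_{0,m}=\bar x_m$ and $y_{L,m}=\bar y_m$. Gauge fields live on the links $n\to n+1$, and \emph{the background is evaluated at the earlier end of each link}. Products below run over all links.

The identity (2.4) remains exact. Since $\nabla$ is antisymmetric, the part bilinear in $p$ and $q$ is $\kappa\sum(q_{n+1}\nabla p_{n+1}-q_n\nabla p_n)$, which telescopes to zero. The other terms telescope to $\ell[x]-\ell[y]$. Equation (3.6) becomes the recursion $V_{n+1}=V_n+N_A^{-1}(V_n)\Delta_-z_n$. Therefore (3.7) and (4.3) hold on the lattice.

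We integrate first over $v_+^a$. This produces delta functions of
\[
\big(E(V_n)v_{-,n}\big)_a+\Delta_-y_{a,n}.
\]
Here $V_n$ depends only on the $v_{-,k}$ with $k<n$. So the map from $v^a_-$ to these expressions is a bijection, and its Jacobian matrix is block triangular with diagonal blocks $\hat E(V_n)$. Hence
\[
\int dv_-\int dv_+\;e^{iS_{fix}}=\Big(\frac{4\pi}\kappa\Big)^{|A|LM}\,\frac{e^{i\,{}_AS[z]}}{\prod\det\hat E(V[z])}.\tag{5.2}
\]

\subsection{Functional measure and dilaton}

Each component of $z$ is fixed at one end of each line, so $z\mapsto\Delta_-z$ preserves volume. The map $x\mapsto\Delta_-z_n=N_A(x_n)(x_{n+1}-x_n)$ is block triangular with diagonal blocks $N_A(x_n)$. Thus $dz=\prod\det\hat E(x)\,dx$. From (2.12) we have $\sqrt{\det{}_AG}=\sqrt{\det G}/\det\hat E$. Together with (4.3), this gives
\[
e^{i\,{}_AS[z]}\prod\sqrt{\det{}_AG(V[z])}\;dz=e^{iS[x]}\prod\sqrt{\det G(x)}\;dx.\tag{5.3}
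\]
This is an identity of densities under a global diffeomorphism. Consequently, all $2^D$ regularized theories give the same amplitude for any compactly supported insertion $O(x)=O(V[z])$.

The usual rule converts the determinant in (5.2) into the shift ${}_A\phi=\phi-\ln\det\hat E$, in the normalization of Ref.~\cite{Saz}. With this rule the double dilaton $\phi-\ln\sqrt{\det G}$ is the same in all nodes. We have derived the determinant, but not its conversion into a curvature coupling in the continuum.

\section{Local form of the T-duality transformations}

\subsection{Consistency condition}

In Ref.~\cite{Saz} both chiralities obey a relation without a $\beta$ term, at the price of a redefined Kalb-Ramond field. When $V$ is replaced by its on-shell value $x$, that relation has the form
\[
\partial_\pm Z=\pm\,\Omega\,\dm\cH(Z)\,\partial_\pm Z,\qquad \dm\cH=\cH[\,G+2\,\dm B\,].\tag{6.1}
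\]
We now let $G(x)$ be any positive definite metric. We let $\dm B(x,y)$ be any antisymmetric matrix depending smoothly on all $2D$ coordinates near $Z=0$. As in Ref.~\cite{Saz}, the metric itself is not redefined. This keeps the energy-momentum tensor in the invariant form $\partial_\pm Z\,\Omega\,\partial_\pm Z=\pm2\,\partial_\pm x\,G\,\partial_\pm x$. With $C=-2\,\dm B$, the relation reads
\[
\partial_\pm y=(C\pm G)\,\partial_\pm x.\tag{6.2}
\]
We call (6.1) a \emph{local double space} for $(G,H)$ if the consistency condition $\partial_-\partial_+y=\partial_+\partial_-y$, with $\partial_\pm y$ eliminated by (6.2), coincides with (2.6) for all values of $Z$ and $\partial_\pm x$.

Both equations have the form $2G_{\mu\nu}\partial_+\partial_-x^\nu+Q_{\mu\nu\rho}\,\partial_+x^\nu\partial_-x^\rho=0$. Let $\tilde\partial^\lambda=\partial/\partial y_\lambda$ and $\mathcal D_\rho=\partial_\rho+C_{\lambda\rho}\tilde\partial^\lambda$. The coefficients $Q_{\mu\nu\rho}$ of the consistency condition and of (2.6) are, respectively,
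\begin{gather*}
\partial_\rho G_{\mu\nu}+\partial_\nu G_{\mu\rho}-G_{\rho\lambda}\tilde\partial^\lambda C_{\mu\nu}-G_{\nu\lambda}\tilde\partial^\lambda C_{\mu\rho}+\mathcal D_\rho C_{\mu\nu}-\mathcal D_\nu C_{\mu\rho},\\
\partial_\rho G_{\mu\nu}+\partial_\nu G_{\mu\rho}-\partial_\mu G_{\nu\rho}-2H_{\mu\nu\rho}.
\end{gather*}
Their parts symmetric in $\nu,\rho$ agree when
\[
\partial_\mu G_{\nu\rho}=G_{\rho\lambda}\tilde\partial^\lambda C_{\mu\nu}+G_{\nu\lambda}\tilde\partial^\lambda C_{\mu\rho}.\tag{6.3}
\]
The antisymmetric parts agree when $\mathcal D_\rho C_{\mu\nu}+H_{\mu\nu\rho}$ is symmetric in $\nu,\rho$. A tensor which is symmetric in one pair of indices and antisymmetric in an overlapping pair vanishes. So the second condition is
\[
\mathcal D_\rho C_{\mu\nu}=-H_{\mu\nu\rho}.\tag{6.4}
\]

\subsection{Constant flux of finite strength}

Let $G$ and $H$ be constant, and write $B=b+h$ with $h_{\mu\nu}=\frac13H_{\mu\nu\rho}x^\rho$. Then (6.3) and (6.4) are solved by
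\[
\dm B=b+\tfrac32\,h(x).\tag{6.5}
\]
So the redefinition of Ref.~\cite{Saz} is exact for any size of the flux.

The coordinate in (6.2), which we momentarily call $\dm y$, differs from the $y$ of Sec.~4. By (4.1) and (4.5), on shell $d\,\dm y=dy-h\,dx$ along the final circle and along every light-like path. This shift absorbs $\beta$.

\subsection{General solution}

Let $u\cdot v$ denote a constant antisymmetric product $\mathbb R^D\times\mathbb R^D\to\mathbb R^D$, and put $Ru=u+x\cdot u$. In Appendix A we prove that \emph{a Riemannian background has a local double space if and only if}
\[
G(u,v)=G_0(Ru,Rv),\qquad H(u,v,w)=H_0(Ru,Rv,Rw),\tag{6.6}
\]
\emph{where $G_0$ and $H_0$ are constant and, for all vectors $u,v,w,s$,}
\[
u\cdot(v\cdot w)=0,\qquad H_0(u\cdot v,w,s)+H_0(w\cdot s,u,v)=0.\tag{6.7}
\]
\emph{Up to an $O(D,D)$ shift $y\to y+c_0x$ with constant antisymmetric $c_0$, the solution is unique:}
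\[
C(u,v)=y(u\cdot v)-H_0(Ru,v,x).\tag{6.8}
\]
Here $y(u)=y_\mu u^\mu$. The forms $e=R\,dx$ satisfy Maurer-Cartan equations whose structure constants are proportional to the product. So $G$ and $H$ are invariant tensors on a nilpotent group of step at most two. The coordinates $x^\mu$ were arbitrary, so no other background has a local double space in any coordinate system.

Let us show that \emph{every such double space is an $O(D,D)$ transform of (6.5)}. For $Z_k=(u_k,p_k)$, define a three-form $F$ and a product $*$ by
\begin{align*}
F(Z_1,Z_2,Z_3)&=\Omega(Z_1*Z_2,Z_3)\\
&=p_1(u_2\cdot u_3)+p_2(u_3\cdot u_1)+p_3(u_1\cdot u_2)-H_0(u_1,u_2,u_3).\tag{6.9}
\end{align*}
The conditions (6.7) give $\Omega(Z_1*Z_2,Z_3*Z_4)=0$. Hence the map $W\mapsto Z*W$ is $\Omega$-antisymmetric with zero square, and $UW=W+Z*W$ defines an element $U(Z)$ of $O(D,D)$.

We have $U\,dZ=(e,j)$, where
\[
j(w)=dy(w+w\cdot x)+y(dx\cdot w)-H_0(x,dx,w).
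\]
Since $Rw+(Rw)\cdot x=w$, it follows that $j(Rw)=dy(w)-C(w,dx)$. So (6.2) is the relation $j_\pm=\pm G_0e_\pm$, and
\[
\dm\cH(Z)=U^T(Z)\,\cH[G_0]\,U(Z).\tag{6.10}
\]
The products $Z_1*Z_2$ span an isotropic subspace. Let $\Lambda$ be a maximal isotropic subspace containing it. Then $F$ vanishes whenever one of its arguments lies in $\Lambda$. By Witt's theorem, some $g\in O(D,D)$ maps $\Lambda$ onto the $y$ directions. In the coordinates $gZ$, only a term like the last one in (6.9) is left, with a new constant flux, and $\cH[G_0]$ becomes the constant matrix $\cH[{}_gG_0]$. Then (6.10) is the generalized metric of (6.5), as claimed.

The relation (6.1) with (6.10) is the known self-duality constraint of a nilpotent doubled twisted torus \cite{HR,DP}. The new statement is that there are no other solutions.

A left invariant metric on a solvable group is flat or has negative scalar curvature (Ref.~\cite{Mil}, Theorem 3.1). On the other hand, the lowest order string equations with constant dilaton make the scalar curvature a positive multiple of $H^2$. Consequently, no Riemannian solution of these equations with non-zero flux has a local double space. For such backgrounds (6.1) cannot be made exact, while the results of Secs.~3--5 still apply.

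\section{Examples}

\subsection{Three torus with finite flux}

Take $G_{\mu\nu}=\delta_{\mu\nu}$ and $B_{12}=-\frac12kx^3$, with $k$ arbitrary and no winding along $x^3$. In all eight theories ${}_AE$ is block diagonal, with $33$ entry equal to one. Put $\chi=kV^3$. For $A\cap\{1,2\}=\emptyset,\{1\},\{2\},\{1,2\}$, the other block is, respectively,
\[
\begin{pmatrix}1&-\chi\\\chi&1\end{pmatrix},\quad
\begin{pmatrix}1&-\chi\\-\chi&1+\chi^2\end{pmatrix},\quad
\begin{pmatrix}1+\chi^2&\chi\\\chi&1\end{pmatrix},\quad
\frac1{1+\chi^2}\begin{pmatrix}1&\chi\\-\chi&1\end{pmatrix}.\tag{7.1}
\]
If $3\notin A$, then $V^3=x^3$. If $3\in A$, equation (3.6) is $\partial_-V^3=-\partial_-y_3$, so
\[
V^3=\bar x^3(\sigma+\tau)+y_3(0,\sigma+\tau)-y_3(\tau,\sigma).\tag{7.2}
\]
This is the variable $\tilde y_3$ of Ref.~\cite{Saz}, evaluated on our path. Dropping $\chi^2$ gives the eight backgrounds listed there. The matrices (7.1) are familiar from the Buscher rules. What we add is that they remain exact after dualization along $x^3$, including the $R$-flux theory $A=\{1,2,3\}$.

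\subsection{A background without translational symmetry}

Let $B=0$ and $G_{\mu\nu}=\partial_\mu\partial_\nu\Psi>0$, where $\Psi-\frac12|x|^2$ is periodic. For a general $\Psi$ no translation is an isometry. For the total dual, (3.6) says that $\partial_\mu\Psi(V)+y_\mu$ is constant along each line. Hence $\partial_\mu\Psi(V)=\tilde y_\mu$, where
\[
\tilde y_\mu=\partial_\mu\Psi\big(\bar x(\sigma+\tau)\big)+y_\mu(0,\sigma+\tau)-y_\mu(\tau,\sigma).
\]
In terms of the Legendre transform $\tilde\Psi$ of $\Psi$, the argument and the dual metric are
\[
V^\mu=\frac{\partial\tilde\Psi}{\partial\tilde y_\mu},\qquad
(G^{-1})^{\mu\nu}(V)=\frac{\partial^2\tilde\Psi}{\partial\tilde y_\mu\,\partial\tilde y_\nu}.\tag{7.3}
\]
Locally, an infinitesimal cubic term in $\Psi$ gives the linear metric of Ref.~\cite{DO}, and (7.3) reduces to the dual metric found there.

\section{Conclusion}

The interpretation of T-duality as a permutation of double space coordinates does not need weak curvature. With light-like paths, the generalized Buscher procedure gives the exact action (3.7) for every background (2.1) and every set of directions. All these actions are the function (4.2) on the solutions of the chiral relation (4.1). They compose as permutations and have the same regularized path integral.

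Locality is much more restrictive. The relation (6.1) holds at finite constant flux, and among Riemannian backgrounds it holds only on the $O(D,D)$ orbit of that case.

The equivalence we have proved is in general a non-local change of variables. Like the generalized Buscher procedure itself, it depends on the coordinates and on the gauge of $B$, and our off-shell formulas refer to the paths (3.2). We worked on the cylinder with fixed winding. The sum over topological sectors, the continuum limit of (5.3) and the classification of Sec.~6 in indefinite signature remain open.

\appendix
\section{Solution of the consistency condition}

We solve (6.3) and (6.4) in a small ball around $Z=0$. The letters $u,v,w,s$ denote constant vectors, and $\partial_w=w^\mu\partial_\mu$.

\subsection{The metric}

Differentiate (6.3) with respect to $y$. It follows that $G_{\rho\lambda}G_{\gamma\delta}\tilde\partial^\lambda\tilde\partial^\delta C_{\mu\nu}$ is antisymmetric in $\rho,\nu$. It is also symmetric in $\rho,\gamma$, so it vanishes. Therefore
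\[
C(u,v)=y\big(f(u,v)\big)+c(u,v),
\]
where $f$ and $c$ are antisymmetric and depend only on $x$. Equations (6.3) and (6.4) become
\begin{align*}
\partial_wG(u,v)&=G\big(f(w,u),v\big)+G\big(u,f(w,v)\big),\tag{A.1}\\
\partial_wf(u,v)&=f\big(w,f(u,v)\big),\tag{A.2}\\
\partial_wc(u,v)+c\big(f(u,v),w\big)&=-H(u,v,w).\tag{A.3}
\end{align*}
Let $u\cdot v$, $G_0$ and $H_0$ be the values of $f(u,v)$, $G$ and $H$ at $x=0$, and put $L_xu=x\cdot u$. Along the ray $tx$, (A.1) and (A.2) are ordinary differential equations. Substitution shows that their unique solution is
\[
f(u,v)=R_t(u\cdot v),\qquad G(u,v)=G_0(R_tu,R_tv),\qquad R_t=(1-tL_x)^{-1}.\tag{A.4}
\]

The cyclic sum of (A.1) over $u,v,w$ vanishes. In particular,
\[
\partial_wG(u,u)=-2\partial_uG(w,u),\qquad 2\partial_wG(w,u)=-\partial_uG(w,w),\qquad\partial_wG(w,w)=0.
\]
Together these give $\partial_w^3G(u,u)=0$. So $G(tx)$ is a polynomial in $t$ of degree at most two.

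By (A.4), the product of the polynomials $\det G(tx)$ and $\det(1-tL_x)^2$ is constant. Hence $\det(1-tL_x)=1$, and $L_x$ is nilpotent. If $L_x^ku\ne0$ and $L_x^{k+1}u=0$, the leading term of $G(u,u)$ is $t^{2k}G_0(L_x^ku,L_x^ku)$. It is non-zero because $G_0$ is positive. So $k\le1$, which means that $L_x^2=0$ and $R_1=1+L_x=R$.

By polarization, $J(u,v,w)=u\cdot(v\cdot w)$ is totally antisymmetric. Omitting the dots, we therefore have $u(vw)=-(uv)w$. Regrouping four factors in two ways gives
\begin{align*}
u(v(ws))&=-(uv)(ws)=((uv)w)s,\\
u(v(ws))&=-u((vw)s)=(u(vw))s=-((uv)w)s.
\end{align*}
So all products of four factors vanish.

Now insert (A.4) into (A.1) with $v=u$. We get $G_0(w\cdot u,Ru)=G_0\big(R^2(w\cdot u),Ru\big)$, whose part linear in $x$ is $G_0(J(x,w,u),u)=0$. Thus $G_0(J(x,w,u),v)$ is antisymmetric in $u,v$. For $v=J(x,w,u)$ this gives
\[
G_0(v,v)=-G_0\big(J(x,w,v),u\big)=0,
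\]
because $w\cdot v$ is a product of four factors. Hence $J=0$.

This proves the first equations of (6.6) and (6.7), and shows that $f(u,v)=u\cdot v$ is constant. Conversely, these expressions satisfy (A.1) and (A.2), since $R$ acts trivially on products.

\subsection{The flux}

Put $K(u,v,w,s)=H(u\cdot v,w,s)$. Equation (A.3) with first argument $u\cdot v$ gives $\partial_sc(u\cdot v,w)=-K(u,v,w,s)$. Applying $\partial_s$ to (A.3) and antisymmetrizing in $s,w$, we then obtain
\[
\partial_sH(u,v,w)-\partial_wH(u,v,s)=2K(u,v,w,s).\tag{A.5}
\]
Using this equation twice, we find
\[
dH(u,v,w,s)=-2\big[K(u,v,w,s)+K(w,s,u,v)\big].\tag{A.6}
\]
The flux is closed, so at $x=0$ this is the second condition (6.7).

Next we prove uniqueness. A tensor which is antisymmetric in $u,v,w$ and symmetric in $w,s$ vanishes. So (A.5) expresses all first derivatives of $H$ linearly through $H$. Integrating along rays, we see that $H$ is determined by $H_0$. Then (A.3) determines $c$ from $c(0)$, and the shift $y\to y-c(0)x$ makes $c(0)=0$.

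It remains to exhibit a solution for any data satisfying (6.7). Let $K_0$ be the value of $K$ at $x=0$. It is antisymmetric within each pair of arguments and under the exchange of the pairs. Therefore
\[
c(u,v)=-H_0(Ru,v,x)=-H_0(u,v,x)-K_0(x,u,v,x)
\]
is antisymmetric in $u,v$. Substituting it into (A.3) gives
\begin{align*}
H(u,v,w)&=H_0(u,v,w)+K_0(x,u,v,w)+K_0(w,u,v,x)+K_0(u,v,w,x)\\
&=H_0(u,v,w)+K_0(x,u,v,w)+K_0(x,v,w,u)+K_0(x,w,u,v).
\end{align*}
By (6.7), $H_0$ vanishes when two of its arguments are products. So the last expression equals $H_0(Ru,Rv,Rw)$, and $K=K_0$ everywhere. Then (A.6) shows that $H$ is closed. This completes the proof of (6.6)--(6.8).

\begin{thebibliography}{99}
\bibitem{Saz} B. Sazdovi\'c, \emph{T-duality as coordinates permutation in double space for weakly curved background}, JHEP 08 (2015) 055.
\bibitem{B} T. H. Buscher, Phys. Lett. B 194 (1987) 59; Phys. Lett. B 201 (1988) 466.
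\bibitem{GPR} A. Giveon, M. Porrati and E. Rabinovici, Phys. Rep. 244 (1994) 77.
\bibitem{DS1} Lj. Davidovi\'c and B. Sazdovi\'c, Eur. Phys. J. C 74 (2014) 2683, arXiv:1205.1991.
\bibitem{DNS} Lj. Davidovi\'c, B. Nikoli\'c and B. Sazdovi\'c, Eur. Phys. J. C 75 (2015) 576, arXiv:1406.5364.
\bibitem{DS2} Lj. Davidovi\'c and B. Sazdovi\'c, \emph{T-dualization in a curved background in absence of a global symmetry}, JHEP 11 (2015) 119, arXiv:1505.07301.
\bibitem{DO} S. Dedi\'c and D. Obri\'c, \emph{T-duality of a bosonic string in a weakly curved space-time}, arXiv:2408.02626.
\bibitem{DNO} S. Dedi\'c, B. Nikoli\'c and D. Obri\'c, \emph{Double space formulation of bosonic and fermionic T-duality of coordinate dependent RR field}, arXiv:2612.06587.
\bibitem{Duff} M. J. Duff, Nucl. Phys. B 335 (1990) 610.
\bibitem{Hull} C. M. Hull, \emph{Doubled geometry and T-folds}, hep-th/0605149.
\bibitem{Ts} A. A. Tseytlin, Phys. Lett. B 242 (1990) 163; Nucl. Phys. B 350 (1991) 395.
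\bibitem{BMR} C. D. A. Blair, E. Malek and A. J. Routh, \emph{An $O(D,D)$ invariant Hamiltonian action for the superstring}, arXiv:1308.4829.
\bibitem{KS} C. Klim\v c\'ik and P. \v Severa, Phys. Lett. B 351 (1995) 455.
\bibitem{HR} C. M. Hull and R. A. Reid-Edwards, \emph{Non-geometric backgrounds, doubled geometry and generalised T-duality}, arXiv:0902.4032.
\bibitem{DP} G. Dall'Agata and N. Prezas, \emph{Worldsheet theories for non-geometric string backgrounds}, JHEP 08 (2008) 088.
\bibitem{CDJ} A. Chatzistavrakidis, A. Deser and L. Jonke, \emph{T-duality without isometry via extended gauge symmetries of 2D sigma models}, arXiv:1509.01829.
\bibitem{BBKW} P. Bouwknegt, M. Bugden, C. Klim\v c\'ik and K. Wright, \emph{Hidden isometry of ``T-duality without isometry''}, arXiv:1705.09254.
\bibitem{Saz0} B. Sazdovi\'c, \emph{T-duality as coordinates permutation in double space}, arXiv:1501.01024.
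\bibitem{TU} E. Tyurin and R. von Unge, \emph{Poisson-Lie T-duality: the path-integral derivation}, hep-th/9512025.
\bibitem{ZJ} J. Zinn-Justin, \emph{Quantum Field Theory and Critical Phenomena}, Oxford University Press, 2002.
\bibitem{Mil} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976) 293.
\end{thebibliography}

\end{document}
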